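\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ep}{\epsilon}
\newcommand{\epten}{\tilde{\otimes}_\epsilon}
\newcommand{\kw}{K_{w*}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\begin{center}
{\Large\bf The Banach spaces which preserve saturation\\
under injective tensor products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the separable Banach spaces $E$ such that, for every Banach
space $F$, each infinite dimensional closed subspace of $E\epten F$
contains $c_0$ or an infinite dimensional subspace of $F$. They are the
spaces in which the first player wins a certain game with weakly
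unconditionally Cauchy series. We also prove:
(1) a space with an unconditional basis is in this class if and only if
it has a bump function depending locally on finitely many coordinates;
(2) if the basis has a non-trivial upper estimate, this is equivalent to
$E\epten F$ being $c_0$-saturated for every $c_0$-saturated $F$, and one
$F$ suffices as a test;
(3) no separable space with non-separable dual preserves
$c_0$-saturation.
\end{abstract}

A Banach space is called $c_0$-saturated when each of its closed infinite
dimensional subspaces contains a copy of $c_0$. Leung \cite{L1} proved
that $E\epten F$ is $c_0$-saturated if $E$ is isomorphically polyhedral
and $F$ is $c_0$-saturated, and he asked whether it is enough for $E$ to
be $c_0$-saturated. Our aim is to find the property of $E$ on which such
a theorem depends. In \S 1 we introduce a game played in $E$ and state
the main result: the first player wins exactly when, for every $F$, each
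subspace of $E\epten F$ contains $c_0$ or a subspace of $F$. This
includes Leung's theorem and supplies a converse to it. In \S 2 we prove
the direct implication, and we show that in a space with an unconditional
basis the game detects bump functions which depend locally on finitely
many coordinates. The converse is proved in \S 3 when the dual of $E$ is
not separable, and in \S 4 when it is. The construction in \S 4, which
turns an arbitrary winning strategy of the second player into a
Tsirelson-like subspace of a tensor product, is the main step. In \S 5 we
decide exactly which $E$ preserve $c_0$-saturation itself, among all
subspaces of spaces with an unconditional basis and a non-trivial upper
estimate. The case that we leave open is stated at the end.

All spaces are real, and our terminology follows \cite{LT}. The dual of
$E$ is $E'$ and its closed unit ball is $U_E$. Subspaces are closed, and
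infinite dimensional unless the contrary is said. We write $\kw(F',E)$
for the space of compact weak*-weakly continuous operators from $F'$ to
$E$; the closure of $E\otimes F$ in it is $E\epten F$. Intervals of
indices, such as $(m,n]$, consist of integers. For a finite or infinite
sequence $y=(y_i)$ in $E$ and a set $D$ of indices, put
\[
\|y\|_D=\sup_{x'\in U_{E'}}\sum_{i\in D}|x'(y_i)| ,
\]
ignoring indices beyond the length of $y$. For finite $D$ this equals
$\max\|\sum_{i\in D}\pm y_i\|$. The series $\sum y_i$ is weakly
unconditionally Cauchy (wuC) if $\|y\|_{\N}<\infty$, and it converges
unconditionally if and only if $\|y\|_{(n,\infty)}\to0$. By the theorem
of Bessaga and Pe{\l}czy\'nski, a space contains $c_0$ if and only if it
has a wuC series which is not unconditionally convergent. If $t$ is a
finite sequence, $|t|$ is its length, or level, and $t|i$ is its initial
segment of length $i$. A tree is a set of finite sequences closed under
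initial segments. A {\em segment} of a tree is a set
$\{v:s\le v\le t\}$, and we identify it with the functional
$u\mapsto\sum_{s\le v\le t}u(v)$. Every finitely branching tree is order
isomorphic to a subset of the dyadic tree.

\section{A game for $c_0$-saturation}

Let $E$ be infinite dimensional. In round $n$ of the game, player I
announces a number $a_n>0$ and a finite codimensional subspace $G_n$ of
$E$. Player II answers with a vector $x_n\in G_n$ of norm $a_n$. Player I
wins if $\sum x_n$ is wuC but not unconditionally convergent. The game
differs from the usual asymptotic games \cite{OS} in that the size of
each vector is named before the vector is seen.

We say that $E$ is {\em strategically $c_0$-saturated} if I has a winning
strategy. Such a space is $c_0$-saturated, since II may confine himself
to any given subspace. If the moves are given the discrete topology, the
set of plays won by I is Borel. Hence one of the players has a winning
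strategy, by Martin's theorem that Borel games on arbitrary sets are
determined \cite[Theorem 20.5]{K}.

\begin{thm}\label{main}
The following are equivalent for a separable infinite dimensional Banach
space $E$.
\begin{itemize}
\item[{\rm (a)}] $E$ is strategically $c_0$-saturated.
\item[{\rm (b)}] For every Banach space $F$, every subspace of
$\kw(F',E)$ contains a copy of $c_0$ or of a subspace of $F$.
\item[{\rm (c)}] For every separable Banach space $F$, every subspace of
$E\epten F$ contains a copy of $c_0$ or of a subspace of $F$.
\end{itemize}
\end{thm}

The proof is completed at the end of \S 4. Condition (b) implies that
$\kw(F',E)$ is $c_0$-saturated whenever $F$ is. Countably many compact
operators have their ranges in a common separable subspace, so a
non-separable $E$ satisfies (b) if and only if all its separable
subspaces satisfy (a).

A {\em bump} on $E$ is a non-zero real function with bounded support; we
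do not require continuity. A function $f$ {\em depends locally on
finitely many coordinates} (is LFC) if each point has a neighbourhood $V$
and a finite codimensional subspace $G$ such that $f(u)=f(v)$ whenever
$u,v\in V$ and $u-v\in G$. A separable isomorphically polyhedral space
has an equivalent norm which is LFC away from $0$ \cite{F}, and hence has
an LFC bump. Thus Leung's theorem follows from Theorem \ref{main} and the
next lemma. The two lemmas of this section are game versions of the
theorem that a space with an LFC bump is a $c_0$-saturated Asplund space
\cite{PWZ,FZ,J}.

\begin{lem}\label{lfc}
A space with an LFC bump is strategically $c_0$-saturated.
\end{lem}

\begin{proof}
Let $f$ be an LFC bump with $f(0)\ne0$. Call $r\in(0,1]$ allowed for a
set $C$ if there is a finite codimensional $G$ such that $f(x+v)=f(x)$
for all $x\in C$ and $v\in rU_G$. Every compact set has an allowed
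number. In round $n$, let $C_n$ be the set of sums $\sum_{i<n}\pm x_i$.
Player I announces half the supremum of the numbers allowed for $C_n$,
together with a corresponding subspace. Then $f=f(0)$ on every $C_n$, so
$\sum x_n$ is wuC. If it converged unconditionally, $\bigcup C_n$ would
be relatively compact. This would give $\inf\|x_n\|>0$, which is absurd.
\end{proof}

\begin{lem}\label{sep}
A separable strategically $c_0$-saturated space has separable dual.
\end{lem}

\begin{proof}
Otherwise there are $\ep>0$ and an uncountable set $D_0\subseteq U_{E'}$
with mutual distances at least $\ep$. If $G$ has finite codimension, then
$G^\perp$ is finite dimensional, so only finitely many $x'\in D_0$
satisfy $\|x'|_G\|\le\ep/3$. As $E$ is separable, II can therefore choose
$x_n$ in every round so that
$D_n=\{x'\in D_{n-1}:x'(x_n)>\ep a_n/3\}$ is uncountable. Then
$\|\sum_{i\le n}x_i\|\ge(\ep/3)\sum_{i\le n}a_i$. If the series is wuC it
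converges absolutely, so II wins.
\end{proof}

A decreasing sequence $E=H_1\supseteq H_2\supseteq\cdots$ of finite
codimensional subspaces will be called {\em exhausting} if
$\|x'|_{H_n}\|\to0$ for every $x'\in E'$. Such sequences exist when $E'$
is separable. If $G$ has finite codimension and $\ep>0$, then for large
$n$ every unit vector of $H_n$ is within $\ep$ of a unit vector of $G$.

\section{Spaces in which the first player wins}

In this section $E$ is separable and strategically $c_0$-saturated. By
Lemma \ref{sep} we may fix an exhausting sequence $(H_n)$. We first put
the strategy of I in a more convenient form.

\begin{lem}\label{rule}
There is a rule which, given $s_1,\ldots,s_{j-1}$, produces
$a_j\in(0,1]$ and $m_j\in\N$, with $(a_1,m_1)=(1,1)$, and which has the
following property. If $s_j\in H_{m_j}$ and $a_j/2\le\|s_j\|\le a_j$ for
all $j$, then $\|s\|_{\N}\le3$ and $\sum s_j$ does not converge
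unconditionally.
\end{lem}

\begin{proof}
Fix a winning strategy for I. There is a partial play all of whose
continuations satisfy a common bound $\|x\|_{\N}\le R$. Indeed, otherwise
II could produce, by successive extensions, a series which is not wuC.
Discarding this partial play and rescaling, we obtain a winning strategy
all of whose plays satisfy $\|x\|_{\N}\le1$.

When this strategy announces $(a,G)$ in its $j$th round, announce
$(a,m)$, where every unit vector of $H_m$ is within $2^{-j}$ of a unit
vector of $G$. On receiving $s$, report to the strategy a vector $x\in G$
of norm $a$ with $\|x-as/\|s\|\|\le2^{-j}$. The sequence $(s_j)$ differs
from $(x_j)$ by a perturbation of total norm at most $1$ and by
multipliers in $[1/2,1]$. So $\|s\|_{\N}\le2$ and $\sum s_j$ does not
converge unconditionally. Finally, insert a first round in which $(1,1)$
is announced and the answer is ignored.
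\end{proof}

Let $\Sigma$ be the set of finite sequences $y=(y_1,\ldots,y_n)$ with
$y_i\in H_i$. Given integers $0=n_0<\cdots<n_{r-1}\le n_r=n$, let $s_j$
be the sum of the $y_i$ with $i\in(n_{j-1},n_j]$. We use the odd and the
even sums in two separate runs of the rule. That is, $(a_j,m_j)$ denotes
the reply of the rule to $(\ldots,s_{j-4},s_{j-2})$. The integers form a
{\em cutting} of $y$ if
\[
m_j\le n_{j-1}+1\ \mbox{ and }\ \|s_j\|\le a_j\quad(j\le r),
\qquad \|s_j\|\ge a_j/2\quad(j<r).
\]
Note that $s_j\in H_{m_j}$. Call $y\in\Sigma$ {\em safe} if each of its
initial segments, including $y$, has a cutting. The empty sequence is
safe, and a safe sequence remains safe when $0$ is appended to it. By
Lemma \ref{rule}, every safe $y$ satisfies $\|\sum y_i\|\le3+3+1=7$.

The next lemma says that safety is an open condition. The reason for
using two runs is that $(a_{r+1},m_{r+1})$ does not depend on $s_r$.

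\begin{lem}\label{open}
Let $\T$ be a finitely branching tree of safe sequences such that
$\sup_{y\in\T}\|y\|_{(m,\infty)}\to0$ as $m\to\infty$. There is
$\delta>0$ such that the following holds for all large $N$. If $y\in\T$
has length $N$, $w\in\Sigma$ extends $y$, and
$\|w\|_{(N,\infty)}\le\delta$, then $w$ is safe.
\end{lem}

\begin{proof}
Suppose not. There are $y^k\in\T$ of length $N_k\ge k$ and unsafe
extensions $w^k\in\Sigma$ with $\|w^k\|_{(N_k,\infty)}\le1/k$. Passing to
a subsequence, we may assume that the $y^k$ converge to an infinite
branch $y$ of $\T$. The series $\sum y_i$ converges unconditionally. We
shall find $\delta>0$ and arbitrarily large $m$ such that
\begin{equation}\label{room}
\mbox{every $w\in\Sigma$ extending $y|m$ with
$\|w\|_{(m,\infty)}\le\delta$ is safe.}
\end{equation}
This is a contradiction. For we may take $m$ with
$\sup_{v\in\T}\|v\|_{(m,\infty)}\le\delta/2$, and then (\ref{room})
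applies to $w^k$ for large $k$.

Choose a cutting of each $y|n$. Along a subsequence of $n$'s, the sets of
cut points $\{n_1,\ldots,n_{r-1}\}$ converge pointwise to a set $P$. If
$P$ were infinite, the corresponding sums $s_1,s_3,\ldots$ would form an
infinite run of the rule with an unconditionally convergent series. This
is excluded by Lemma \ref{rule}. So $P=\{n_1<\cdots<n_{r-1}\}$ for some
$r\ge1$. Along the subsequence, the first $r-1$ sums are eventually
fixed, while the right end of the $r$th interval tends to infinity. Hence
$m_r\le n_{r-1}+1$, and $s=\sum_{i>n_{r-1}}y_i$ satisfies $\|s\|\le a_r$.

\medskip\noindent\underline{Case 1}\quad $\|s\|<a_r$.

Let $\delta=(a_r-\|s\|)/2$, and take any $m\ge n_{r-1}$ with
$\|\sum_{n_{r-1}<i\le m}y_i\|\le a_r-\delta$. If $w$ is as in
(\ref{room}) and $l\ge m$, then $n_0,\ldots,n_{r-1},l$ is a cutting of
$w|l$.

\medskip\noindent\underline{Case 2}\quad $\|s\|=a_r$.

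Let $\delta=a_{r+1}$; it is determined by $P$ and $y$, as is $m_{r+1}$.
Let $m$ be the right end of the $r$th interval in one of the chosen
cuttings, so far out that $m\ge m_{r+1}$ and
$a_r/2\le\|\sum_{n_{r-1}<i\le m}y_i\|\le a_r$. If $w$ is as in
(\ref{room}) and $l\ge m$, then $n_0,\ldots,n_{r-1},m,l$ is a cutting of
$w|l$.

\medskip In both cases the shorter initial segments of $w$ belong to
$\T$, so (\ref{room}) holds.
\end{proof}

The following argument is modelled on the proof by Erd\H{o}s \cite{Er}
that the rational points of $\ell^2$ have no non-empty bounded clopen
subset.

\begin{thm}\label{direct}
Let $E$ be separable and strategically $c_0$-saturated, and let $Z$ be a
subspace of $\kw(F',E)$ which contains no copy of a subspace of $F$. Then
$Z$ contains $c_0$.
\end{thm}

\begin{proof}
For $x'\in E'$, the map $z\mapsto x'\circ z$ takes $Z$ into $F$, so it is
strictly singular. Any finite number of these maps are therefore
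simultaneously small at some unit vector. Hence for each $n$ there are
unit vectors $z\in Z$ for which $z(U_{F'})$ lies as close to $H_n$ as we
please. These sets are relatively compact. So we can choose a unit vector
$z_n\in Z$ and a map $\tilde z_n:U_{F'}\to U_{H_n}$ with finite range
such that $\|\tilde z_n(y')-z_ny'\|\le2^{-n}$ for all $y'\in U_{F'}$.

We define numbers $c_n\ge0$ so that all members of the finite set
\[
\T_n=\{(\pm c_1\tilde z_1(y'),\ldots,\pm c_n\tilde z_n(y')):y'\in U_{F'}\}
\]
are safe. Given $\T_{n-1}$, let $2c_n$ be the supremum of those
$r\in[0,1]$ such that appending any $v\in rU_{H_n}$ to any member of
$\T_{n-1}$ gives a safe sequence. Then $\T_n$ consists of safe sequences,
so $\|\sum_{i\le n}\pm c_iz_i\|\le8$ for all signs.

If $Z$ does not contain $c_0$, then $\sum c_iz_i$ converges
unconditionally. Thus $c_n\to0$, and Lemma \ref{open} applies to
$\bigcup\T_n$. But the lemma gives $2c_n\ge\min(\delta,1)$ for all large
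$n$.
\end{proof}

H\'ajek and Johanis \cite{HJ1} showed that a space with a basis and a
continuous LFC bump has a $C^\infty$ LFC bump. When the basis is
unconditional, such a bump can be built from the game alone.

\begin{thm}\label{bump}
For a space $E$ with an unconditional basis, the following are
equivalent: $E$ is strategically $c_0$-saturated; $E$ has an LFC bump;
$E$ has a $C^\infty$ LFC bump.
\end{thm}

\begin{proof}
By Lemma \ref{lfc} we need only construct a $C^\infty$ LFC bump when I
wins. Let $(e_i)$ be the normalized basis and $(e_i')$ its biorthogonal
functionals. The basis is shrinking, by Lemma \ref{sep} and James'
theorem, so we may take $H_n=[e_i]_{i\ge n}$. Let $\psi\ge0$ be a
$C^\infty$ function on the line which vanishes outside $(-1,1)$ and whose
integer translates sum to $1$. For $l\in\Z^n$ put
$y(l)=(l_i2^{-i}e_i)_{i\le n}$, and let
\[
f_n(x)=\sum_{l\in\Z^n,\ y(l)\ \mathrm{safe}}\
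\prod_{i=1}^n\psi\bigl(2^ie_i'(x)-l_i\bigr).
\]
This is a $C^\infty$ function of the first $n$ coordinates. We have
$0\le f_{n+1}\le f_n$ and $f_n(0)=1$. If $f_n(x)>0$, then
$\|\sum_{i\le n}e_i'(x)e_i\|\le8$. So $f=\lim f_n$ is a bump.

Fix $x$. Lemma \ref{open} applies to the tree of all safe $y(l)$ such
that $|l_i-2^ie_i'(x)|\le2$ for all $i$; let $\delta$ be the number it
gives. Choose $N$ large enough for the lemma, and a neighbourhood $V$ of
$x$, so that every $v\in V$ satisfies
\[
|e_i'(v-x)|\le2^{-i}\quad(i\le N),\qquad
\|(e_i'(v)e_i)_i\|_{(N,\infty)}+2^{-N}\le\delta .
\]
Let $v\in V$ and $n\ge N$, and suppose that the product belonging to
$l\in\Z^n$ does not vanish at $v$. Then $y(l)$ is safe if and only if
$y(l|N)$ is. Hence $f=f_N$ on $V$.
\end{proof}

\section{Spaces with non-separable dual}

Call a family of finite sets of non-negative integers {\em compact} if it
contains $\emptyset$, it is closed under initial segments, and no
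infinite set has all its finite initial segments in the family. Such a
family is compact for pointwise convergence. The union of two compact
families is compact.

\begin{lem}\label{mazur}
Let $\phi_{p,q}$, $0\le p<q$, be uniformly bounded non-negative
continuous functions on a compact Hausdorff space, and suppose that
$\sup_q\phi_{p,q}\to0$ pointwise as $p\to\infty$. There is a compact
family $\Q$, containing all singletons, with the following property. For
every sequence $p_0<p_1<\cdots$ there are $r\ge1$ and
$c_1,\ldots,c_r\ge0$ with sum $1$ such that
\[
\{p_0,\ldots,p_{r-1}\}\in\Q\quad\mbox{and}\quad
\sum_{j=1}^rc_j\phi_{p_{j-1},p_j}\le4^{-p_0}.
\]
\end{lem}

\begin{proof}
Let $\Q$ consist of $\emptyset$ and the sets $\{p_0<\cdots<p_s\}$ such
that no convex combination of the functions $\phi_{p_{j-1},p_j}$,
$1\le j\le s$, is everywhere at most $4^{-p_0}$. For an infinite sequence
$(p_j)$, the functions $\phi_{p_{j-1},p_j}$ are weakly null. By Mazur's
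theorem there is a least $r$ with $\{p_0,\ldots,p_r\}\notin\Q$. This
proves both assertions.
\end{proof}

We shall use two known theorems. The first is Elton's criterion \cite{E}
(see also \cite[Theorem 18]{R}). Let $(u_j)$ be a normalized basic
sequence in $F$, and let $K\subseteq U_{F'}$ satisfy
$\|u\|=\max_{\omega\in K}|\omega(u)|$ for all $u\in F$. If
$\sum_j|\omega(u_j)|<\infty$ for every $\omega\in K$, then $[u_j]$
contains $c_0$.

The second is due to Argyros, Dodos and Kanellopoulos \cite{ADK}; it is
the case of the identity operator in \cite[Theorem 3]{D}. Let $E$ be a
separable space with non-separable dual which does not contain $\ell^1$.
Then $U_E$ contains a family $(x_t)$, indexed by the dyadic tree, which
is weakly null along every infinite antichain and weak* convergent to a
non-zero element of $E''$ along every branch.

The device of coding the ball of a space along the branches of a tree,
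used in the next proof, appears in \cite{AF}.

\begin{thm}\label{nonasp}
If $E$ is separable and $E'$ is not, there is a separable $c_0$-saturated
space $F$ such that $E\epten F$ contains $\ell^1$ or $\ell^2$.
\end{thm}

\begin{proof}
If $E$ contains $\ell^1$, take $F=c_0$. Otherwise take $(x_t)$ as above.
For each $k$, consider the branches $\gamma$ such that all convex
combinations of $(x_{\gamma|n})_{n\ge k}$ have norm at least $1/k$. These
sets are closed and cover the space of branches. By Baire's theorem we
may pass to the descendants of one node and assume that, for some
$\theta>0$,
\begin{equation}\label{chain}
\Bigl\|\sum c_tx_t\Bigr\|\ge\theta\sum c_t
\quad\mbox{for non-negative $c_t$ supported on a finite chain.}
\end{equation}
Let $\T$ be the set of non-empty sequences $t=(g_1,\ldots,g_n)$ with
$g_i\in2^{-i}\Z\setminus\{0\}$ and $\sum g_i^2\le4$. Embedding $\T$ in
the dyadic tree, we may regard $(x_t)$ as indexed by $\T$. Put $g(t)=g_n$
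and, for a segment $S$, put $g(S)=(\sum_{t\in S}g(t)^2)^{1/2}\le2$. For a
finitely supported function $\omega$ on $\T$, define
$\hat\omega:\ell^2\to E$ by
\[
\hat\omega b=\sum_t\omega(t)g(t)b_{|t|}x_t .
\]
Clearly $\|\hat S\|\le g(S)$. For $x'\in U_{E'}$, let $\phi_{p,q}(x')$ be
the maximum of $\sum_{t\in S}g(t)^2x'(x_t)^2$ over the segments $S$ lying
in the levels $(p,q]$. Given $\ep>0$, the set $\{t:|x'(x_t)|\ge\ep\}$ has
no infinite antichain, so it is covered by finitely many chains. As
$\sum g(t)^2$ converges on each chain,
$\limsup_p\sup_q\phi_{p,q}(x')\le4\ep^2$. Thus Lemma \ref{mazur} applies,
on $U_{E'}$ with the weak* topology, and gives a family $\Q$.

Let $W$ be the set of functionals $\omega=\sum_{j=1}^r\alpha_jS_j$ such
that $\|\hat\omega\|\le1$ and, for some $\{p_0<\cdots<p_{r-1}\}\in\Q$ and
$p_r=\infty$,
\[
S_j\mbox{ is empty or a segment in the levels }(p_{j-1},p_j],
\qquad|\alpha_j|\le2^{p_{j-1}+1}.
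\]
Note that $S/g(S)\in W$ for every segment $S$. Let $F$ be the completion
of the finitely supported functions on $\T$ under
$\|u\|=\sup_{\omega\in W}|\omega(u)|$, and let $(e_t)$ be the unit
vectors. Since $W$ is closed under restriction to intervals of levels,
the levels form a finite dimensional decomposition of $F$.

Put $T_n=\sum_{|t|=n}g(t)x_t\otimes e_t$. Then
$\|\sum b_nT_n\|=\sup_{\omega\in W}\|\hat\omega b\|\le\|b\|_2$. If $b$ is
finitely supported and $\|b\|_2=1$, choose $t=(g_i)\in\T$, as long as the
support of $b$, with $g_ib_i\ge0$ and $|b_i|\le|g_i|\le|b_i|+2^{-i}$. The
segment $S$ of all non-empty initial segments of $t$ has
$\|\hat Sb\|\ge\theta$ by (\ref{chain}). So
$\|\sum b_nT_n\|\ge\theta/2$, and $(T_n)$ spans $\ell^2$.

It remains to find $c_0$ in every block subspace of $F$. Put
$\|u\|_0=\sup_S|Su|$. Suppose that $\|u\|_0\ge\delta\|u\|$, with
$\delta>0$, on the span of normalized blocks $u_j$ supported in the
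levels $(p_{j-1},p_j]$. We may take $p_0$ as large as we like. After
changing signs, there are segments $S_j$ in the same levels with
$S_ju_j\ge\delta$. Take $r$ and $(c_j)$ from Lemma \ref{mazur}, and put
\[
\omega=2^{p_0}\sum_{j\le r}\sqrt{c_j}\,S_j,\qquad
u=\sum_{j\le r}\sqrt{c_j}\,u_j .
\]
By the Cauchy--Schwarz inequality,
$|x'(\hat\omega b)|\le2^{p_0}(\sum c_j\phi_{p_{j-1},p_j}(x'))^{1/2}\|b\|_2
\le\|b\|_2$ for $x'\in U_{E'}$. So $\omega\in W$. If $S$ is any segment
and $S^j$ is its part in the levels $(p_{j-1},p_j]$, then
$|Su|\le\sum\sqrt{c_j}\,g(S^j)\le g(S)\le2$. Hence
$2^{p_0}\delta\le\omega(u)\le\|u\|\le2/\delta$, which is false for large
$p_0$.

Every block subspace therefore contains normalized blocks $u_j$,
supported in levels $(q_{j-1},q_j]$, with
$\|u_j\|_0\le2^{-q_{j-1}-1-j}$. Let $\omega\in W$ be associated with
$Q\in\Q$. If $Q$ misses $(q_{j-1},q_j)$, then at most one term of
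$\omega$ acts on $u_j$, and $|\omega(u_j)|\le2^{-j}$. Since $\Q$ is
compact, every $\omega$ in the weak* closure of $W$ satisfies this
inequality for all but finitely many $j$. By Elton's criterion, $[u_j]$
contains $c_0$.
\end{proof}

In particular, the James Hagler space $JH$ \cite{H} does not preserve
$c_0$-saturation, although $JH\epten JH$ is $c_0$-saturated \cite{L1}.

\section{Spaces in which the second player wins}

In this section $E'$ is separable, $(H_n)$ is an exhausting sequence, and
a winning strategy for II is fixed. We shall define a functional $[b]$ on
$c_{00}$ in the spirit of Tsirelson \cite{T}, and show that it is
equivalent to a norm computed from plays of the game. Each play gives a
diagonal operator into $E$, and the difficulty is to keep these operators
bounded. We do so by announcing sizes in such a way that every thin set
of rounds contributes very little.

We begin by recording a finitely branching tree of plays, with levels
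$L_n$. Let $L_0=\{\emptyset\}$ and $\rho_0=1$. The nodes $t\in L_n$ are
obtained by appending to a node of $L_{n-1}$ a pair $(a,d)$, where
$d\in\{0,\ldots,n\}$ and $a$ is either $0$ or a power of $2$ in
$[\rho_{n-1},1]$. Write $d(t)=d$. If $a=0$, put $y_t=0$. If $a\ne0$,
consider the partial play in which the answers of II are the non-zero
vectors attached to the predecessors of $t$. Continue it by letting I
announce $a$ and some finite codimensional subspace of $H_n$, and let
$y_t$ be the answer. Write $\|t\|_D$ for $\|(y_{t|i})_i\|_D$. Finally,
choose a power of $2$, $\rho_n\le\rho_{n-1}/2$, such that
\begin{equation}\label{rho}
2\rho_n\le4^{-m}-\|t\|_D
\end{equation}
whenever $1\le m\le n$, $t\in L_n$, $D\subseteq(0,n]$, and the right side
is positive. Since the strategy wins, along every infinite branch the
series $\sum y_t$ converges unconditionally if it is wuC.

Let $Y_n\subseteq H_n$ be the finite dimensional span of
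$\{y_t:t\in L_n\}$. For $x'\in U_{E'}$, let $\phi_{p,q}(x')$ be the norm
of $x'$ on $Y_{p+1}+\cdots+Y_q$. As $(H_n)$ is exhausting, Lemma
\ref{mazur} applies to these functions. Let $\Q$ be the family it gives.

Next we define families $\A_0\subseteq\A_1\subseteq\cdots$. Let $\A_0$
consist of $\emptyset$ and the sets $\{n_1<\cdots<n_r\}$ for which some
member of $\Q$ meets every open interval $(n_{j-1},n_j)$, $2\le j\le r$.
All singletons belong to $\A_0$.

Suppose that $m\ge1$ and $\A_{m-1}$ is defined. Let $\tau\in[\rho_m,1]$
be a power of $2$, and let $m<n_0<n_1<\cdots$. Write $I_j=(n_{j-1},n_j]$
and $I(B)=\bigcup\{I_j:j\ge1,\ n_j\in B\}$. For a node $t$ of length at
least $n_{j-1}$, put
\[
\mu_j=\max_{B\in\A_{m-1}}\|t\|_{I(B)\cap(0,n_{j-1}]}.
\]
If $\mu_j<4^{-m}$, let $\delta_j$ be the largest power of $2$ which is at
most
\[
\tfrac12\min(\tau,\ 4^{-m}-\mu_j).
\]
These numbers depend only on $t|n_{j-1}$. We call $t$ {\em greedy} on
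$I_1,\ldots,I_r$ if $\delta_j/2\le\|t\|_{I_j}\le\delta_j$ for all
$j\le r$. Since $\mu_1=0$ and $\mu_{j+1}\le\mu_j+\|t\|_{I_j}$, the
numbers $\delta_j$ are then successively defined, and
\begin{equation}\label{mu}
\mu_j<4^{-m}\qquad(j\le r+1).
\end{equation}
Let $\C_m$ consist of $\emptyset$ and the sets $\{n_1<\cdots<n_r\}$ for
which there are $n_0$, $\tau$ as above and a node $t\in L_{n_r}$, greedy
on $I_1,\ldots,I_r$, with $\|t\|_{(n_0,n_r]}<\tau/2$. Put
$\A_m=\A_{m-1}\cup\C_m$.

\begin{lem}\label{compact}
Every $\A_m$ is compact.
\end{lem}

\begin{proof}
The families $\A_0$ and $\C_m$ are closed under initial segments. If all
initial segments of an infinite set were in $\A_0$, a limit point of the
corresponding members of $\Q$ would be infinite. So $\A_0$ is compact.

Assume that $\A_{m-1}$ is compact, and that all initial segments of
$\{n_1<n_2<\cdots\}$ are in $\C_m$. By K\"onig's lemma there are $n_0$,
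$\tau$ and an infinite branch $t$, greedy on all the $I_j$, with
$\|t\|_{(n_0,\infty)}\le\tau/2$. The series along $t$ is wuC, so it
converges unconditionally. Hence $B\mapsto\|t\|_{I(B)}$ is continuous on
$\A_{m-1}$ and attains its maximum. All members of $\A_{m-1}$ are finite,
so by (\ref{mu}) this maximum is less than $4^{-m}$. Therefore
$\inf\delta_j>0$. This contradicts $\delta_j/2\le\|t\|_{I_j}\to0$.
\end{proof}

A {\em frame} on an interval $(m,n]$, $m\ge0$, is a finite tree of
intervals defined recursively. It is either $(m,n]$ alone, with one
{\em marked point} in it, or it consists of $(m,n]$ together with frames
on {\em children} $I_j=(n_{j-1},n_j]$, $1\le j\le r$, where
\[
m<n_0<\cdots<n_r\le n,\qquad\{n_1,\ldots,n_r\}\notin\A_m .
\]
In the second case $r\ge2$. Distinct intervals of a frame have distinct
left ends, and an interval at depth $h$ has left end at least $m+h$. For
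a marked point $i$, let $h(i)$ be the depth of its terminal interval.
Thus $h(i)<i$.

Given a scalar sequence $b$ and $c>0$, say that $(m,n]$ is
{\em $c$-heavy} for $b$ if it carries a frame such that
$|b_i|\ge c2^{-h(i)}$ at all marked points. An interval containing a
$c$-heavy interval is $c$-heavy, because the families $\A_m$ increase. If
$I_1,\ldots,I_r$ are as in the last display and all are $c$-heavy, then
$(m,n]$ is $2c$-heavy. For $b\in c_{00}$, let $[b]$ be the supremum of
those $c$ for which some interval is $c$-heavy, with $[0]=0$. This
quantity is finite, homogeneous and monotone in $|b|$, and
$[b]\ge\|b\|_\infty$.

\begin{lem}\label{est}
Let $b^1,b^2,\ldots\in c_{00}$ be supported in $(p_0,p_1]$,
$(p_1,p_2],\ldots$ respectively.
\begin{itemize}
\item[{\rm (i)}] If $[b^j]>1$ for all $j$, then
$[b^1+\cdots+b^k]\to\infty$.
\item[{\rm (ii)}] If $[b^j]\le1$ for all $j$ and
$\{p_0,\ldots,p_{k-1}\}\in\Q$, then $[b^1+\cdots+b^k]\le2$.
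\end{itemize}
\end{lem}

\begin{proof}
(i) Let $b$ be the pointwise sum of the $b^j$. Take a frame showing that
some interval is $1$-heavy for $b^j$. If it is a single interval with
marked point $i$, consider $(i-1,i]$; otherwise consider the second
child. In either case we get an interval which is $1/2$-heavy for $b$ and
has left end at least $p_{j-1}$. So the following holds for $c=1/2$: for
every $m$ there is $n$ such that $(m,n]$ is $c$-heavy for $b$.

If this holds for $c$, it holds for $2c$. Indeed, given $m$, choose
$m<n_0<n_1<\cdots$ with all $(n_{j-1},n_j]$ $c$-heavy. By Lemma
\ref{compact}, some $\{n_1,\ldots,n_r\}$ is not in $\A_m$. Thus the
statement holds for every $c$, and (i) follows.

(ii) Take a frame showing that some interval is $c$-heavy for the sum. If
it is a single interval, $c\le1$. Otherwise
$\{n_1,\ldots,n_r\}\notin\A_0$, so $\{p_0,\ldots,p_{k-1}\}$ misses some
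$(n_{j-1},n_j)$. On the child $I_j$ the sum then agrees with just one of
its terms. Hence $c/2\le1$.
\end{proof}

\begin{lem}\label{realize}
Let a frame on $(m,n]$ be given, with $m\ge1$. Let $s\in L_m$, and let
$\tau\in[\rho_m,1]$ be a power of $2$. Then $s$ has an extension
$t\in L_n$ such that
\begin{itemize}
\item[{\rm (i)}] $y_{t|i}=0$ for all unmarked $i\in(m,n]$;
\item[{\rm (ii)}] $\tau/2\le\|t\|_{(m,n]}\le\tau$;
\item[{\rm (iii)}] if an interval of the frame has left end $k$ and
children $I_1,\ldots,I_r$, then $\|t\|_{I(B)}<4^{-k}$ for every
$B\in\A_{k-1}$.
\end{itemize}
The numbers $d(t|i)\in\{0,\ldots,i\}$, $m<i\le n$, may be prescribed.
\end{lem}

\begin{proof}
We use induction on the height of the frame. The prescribed numbers are
used as second coordinates throughout and play no other part. If the
frame is a single interval, take $a=\tau$ at the marked point and $a=0$
elsewhere.

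Otherwise let $I_1,\ldots,I_r$ be the children of $(m,n]$, and take $a=0$
on $(m,n_0]$. Suppose that $j\le r$, that $t|n_{j-1}$ has been chosen
greedy on $I_1,\ldots,I_{j-1}$, and that $\|t\|_{(n_0,n_{j-1}]}<\tau/2$.
By (\ref{rho}), (\ref{mu}) and $\rho_{n_{j-1}}\le\rho_m/2\le\tau/2$, we
have $\delta_j\ge\rho_{n_{j-1}}$. So the induction hypothesis applies to
the frame on $I_j$, with $\delta_j$ in place of $\tau$. It extends the
node to one which is greedy on $I_1,\ldots,I_j$.

Since $\{n_1,\ldots,n_r\}\notin\C_m$, this process reaches some $j\le r$
with $\|t\|_{(n_0,n_j]}\ge\tau/2$. Stop there and take $a=0$ on
$(n_j,n]$. Then $\|t\|_{(m,n]}\le\tau/2+\delta_j\le\tau$. Condition (iii)
follows from (\ref{mu}) for the interval $(m,n]$, and from the induction
hypothesis inside $I_1,\ldots,I_j$. It is trivial inside the remaining
children.
\end{proof}

For $t\in L_n$ and $b\in c_{00}$, put
\[
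N_t(b)=\max\Bigl\|\sum_{i=1}^n\pm2^{d(t|i)}b_iy_{t|i}\Bigr\| .
\]
Call $t$ {\em tame} if $N_t(b)\le3[b]$ for all $b\in c_{00}$. The tame
nodes form a tree. Define $\|b\|=\sup\{N_t(b):t\mbox{ tame}\}$.

\begin{lem}\label{equiv}
For all $b\in c_{00}$ we have $[b]/4\le\|b\|\le3[b]$.
\end{lem}

\begin{proof}
Only the first inequality needs proof. Take a frame showing that some
interval is $c$-heavy for $b$. If it is a single interval, then
$|b_i|\ge c$ for some $i$. The node of $L_i$ whose last entry is $(1,0)$
and whose other entries are $(0,0)$ is tame, and it gives $\|b\|\ge c$.

Otherwise we pass to a child. This gives a frame on an interval $(m,n]$
with $m\ge1$, such that $|b_i|\ge2^{-h(i)}c/2$ at the marked points.
Apply Lemma \ref{realize} to this frame, with $\tau=1$, with all entries
of $s$ equal to $(0,0)$, and with $d(t|i)=h(i)$ for marked $i$. Then
$N_t(b)\ge c/4$. It remains to show that $t$ is tame.

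Let $v\in c_{00}$ with $[v]<1$, and fix $l\ge0$. Let $D_l$ be the set of
marked $i$ with $2^{h(i)}|v_i|\ge2^l$. Call an interval $(k,q]$ of the
frame, at depth $h$, {\em good} if the larger interval $(k-1,q]$ is
$2^{l-h}$-heavy for $v$. A terminal interval whose marked point is in
$D_l$ is good. No interval of depth at most $l$ is good, since $[v]<1$.

Let $(k,q]$ be a non-terminal interval, at depth $h$, which is not good.
Let $B$ be the set of right ends $n_j$ of its good children of odd index
$j$. For these $j$, the intervals $(n_{j-1}-1,n_j]$ are disjoint and
$2^{l-h-1}$-heavy for $v$, and their left ends exceed $k-1$. Enlarge all
but the first of them to the left so that they become consecutive. If $B$
were not in $\A_{k-1}$, they would show that $(k-1,q]$ is
$2^{l-h}$-heavy. So $B\in\A_{k-1}$. The same holds for the good children
of even index. By Lemma \ref{realize}(iii), the union $J$ of all good
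children of $(k,q]$ satisfies $\|t\|_J\le2\cdot4^{-k}$.

Each $i\in D_l$ lies in a good interval of least depth. Its parent is not
good and has depth at least $l$, so the left end of the parent exceeds
$l$. As left ends are distinct,
\[
\|t\|_{D_l}\le\sum_{k>l}2\cdot4^{-k}\le4^{-l}.
\]
Now $2^{h(i)}|v_i|\le1+\sum_{l\ge0}2^l\chi_{D_l}(i)$ for marked $i$.
Hence $N_t(v)\le1+\sum_{l\ge0}2^l4^{-l}=3$. By homogeneity, $t$ is tame.
\end{proof}

Let $Z$ be the completion of $c_{00}$ under $\|\cdot\|$. The unit vectors
$(z_n)$ form a $1$-unconditional basis of $Z$. By Lemmas \ref{est}(i) and
\ref{equiv}, no normalized block sequence has bounded partial sums. So
$Z$ does not contain $c_0$.

\begin{thm}\label{converse}
Suppose that $E'$ is separable and II has a winning strategy. There is a
separable space $F$ such that $Z$ embeds in $E\epten F$ and no subspace
of $Z$ embeds in $F$.
\end{thm}

\begin{proof}
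Let $\W$ be the set of operators $S:Z\to E$ with $\|S\|\le1$ and
$Sz_n\in Y_n$ for all $n$. The definition of the norm shows that
$\|b\|=\sup_{S\in\W}\|Sb\|$. For a finitely non-zero sequence $u=(u_n)$
with $u_n\in Y_n'$, put $\langle S,u\rangle=\sum u_n(Sz_n)$. Let $F$ be
the completion of these sequences under
$\|u\|=\sup_{S\in\W}|\langle S,u\rangle|$. Since $\W$ is closed under
composition with coordinate projections, $(Y_n')$ is a finite dimensional
decomposition of $F$. Let $T_n\in Y_n\otimes Y_n'\subseteq E\otimes F$
represent the identity of $Y_n$. It sends the functional $S\in\W$ to
$Sz_n$. As $\W$ is norming for $F$, we get $\|\sum b_nT_n\|=\|b\|$.

Suppose that a subspace of $Z$ embeds in $F$. A gliding hump argument
gives $p_0<p_1<\cdots$ and blocks $b^j\in Z$, $u^j\in F$, both supported
in $(p_{j-1},p_j]$, such that $\|b^j\|\le1$, $\|u^j\|>\delta>0$, and
$\|\sum_{j\in A}u^j\|\le C(\|\sum_{j\in A}b^j\|+1)$ for some $C$ and all
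finite $A$. Dropping initial terms, we may take $p_0$ as large as we like
without changing $\delta$ or $C$.

Choose $S_j\in\W$, vanishing on $z_n$ for $n\notin(p_{j-1},p_j]$, with
$\langle S_j,u^j\rangle\ge\delta$. Take $r$ and $(c_j)$ from Lemma
\ref{mazur}. For $x'\in U_{E'}$ and $b\in U_Z$,
\[
\Bigl|x'\Bigl(\sum_{j\le r}c_jS_jb\Bigr)\Bigr|
\le\sum_{j\le r}c_j\phi_{p_{j-1},p_j}(x')\le4^{-p_0}.
\]
So $4^{p_0}\sum c_jS_j\in\W$, and
$\|\sum_{j\le r}u^j\|\ge4^{p_0}\delta$. On the other hand, Lemmas
\ref{est}(ii) and \ref{equiv} give $\|\sum_{j\le r}b^j\|\le24$. Thus
$4^{p_0}\delta\le25C$, which is false for large $p_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{direct} shows that (a) implies (b), and clearly (b) implies
(c). If (a) fails, II has a winning strategy. Then (c) fails by Theorem
\ref{nonasp} if $E'$ is not separable, and by Theorem \ref{converse} if
it is.
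\end{proof}

\section{The space $E\epten JH_q$}

The space $F$ of Theorem \ref{converse} is not claimed to be
$c_0$-saturated. We now show that, for a large class of spaces $E$, the
space $Z$ can be embedded using one fixed $c_0$-saturated factor.

A family of segments of the dyadic tree is {\em admissible} if its
members are disjoint, all begin at one level, and all end at one level.
For $1\le q<\infty$, let $JH_q$ be the completion of the finitely
supported functions on the dyadic tree under
\[
\|u\|=\sup\Bigl\{\Bigl(\sum_k|S_ku|^q\Bigr)^{1/q}:
(S_k)\mbox{ admissible}\Bigr\}.
\]
Thus $JH_1=JH$. The following proof adapts Hagler's argument for that
case \cite{H}; see also \cite[\S 3]{L1}.

\begin{lem}\label{jh}
The space $JH_q$ is $c_0$-saturated.
\end{lem}

\begin{proof}
It suffices to consider block subspaces with respect to the levels. Put
$\|u\|_0=\sup_S|Su|$. Suppose first that the subspace contains normalized
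blocks $u_j$, supported in levels $(l_{j-1},l_j]$, with
$\|u_j\|_0\le2^{-l_{j-1}-j}$. An admissible family beginning at level $m$
has at most $2^m$ members. The seminorm it defines vanishes at $u_j$ if
$l_j<m$, and is at most $2^{-j}$ at $u_j$ if $l_{j-1}\ge m$. At most one
$j$ remains, so all sums $\sum\pm u_j$ have norm at most $2$.

Otherwise $\|\cdot\|_0$ is equivalent to the norm on the span of some
normalized blocks $u_j$, supported in successive levels $(k_j,l_j]$. For
a branch $\gamma$, write $\gamma(u)=\sum_{t\in\gamma}u(t)$. Let
$D_{j,\nu}$ be the set of nodes of level $k_j$ which lie on a branch
$\gamma$ with $|\gamma(u_j)|>2^{-\nu}$. It has at most $2^{\nu q}$
elements. By compactness and a diagonal argument, we may pass to a
subsequence and find finite sets of branches $\Gamma_\nu$, $\nu\ge1$,
such that for $j>\nu$:
\begin{itemize}
\item each node of $D_{j,\nu}$ agrees with a member of $\Gamma_\nu$ up to
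level $l_{j-1}$;
\item for $\gamma\in\Gamma_\nu$, the number $\gamma(u_j)$ is within
$2^{-j}$ of $\lim_i\gamma(u_i)$.
\end{itemize}
Put $v_j=u_{2j}-u_{2j-1}$, and let $\gamma$ be any branch. If $j>\nu$ and
$|\gamma(v_j)|>2^{1-\nu}$, then $\gamma$ agrees with a member of
$\Gamma_\nu$ up to level $l_{2j-2}$. It follows that
$|\gamma(v_i)|\le2^{1-\nu}$ for $\nu<i<j$. So at most $\nu+1$ indices $j$
satisfy $|\gamma(v_j)|>2^{1-\nu}$, and
\[
\sum_j|\gamma(v_j)|\le\sum_{\nu\ge1}(\nu+1)2^{2-\nu}=12 .
\]
A segment acts like a branch on all but at most two of the $v_j$ whose
levels it meets. Hence $\|\sum\pm v_j\|_0\le16$. So $\sum v_j$ is wuC,
while $\|v_j\|\ge1$.
\end{proof}

Recall that a basis satisfies an {\em upper $p$-estimate} if
$\|\sum v_k\|\le C(\sum\|v_k\|^p)^{1/p}$ for some $C$ and all finite
families of disjointly supported vectors $v_k$.

\begin{thm}\label{lattice}
Let $1<p<\infty$ and $1/p+1/q=1$. Let $E$ be a subspace of a space $X$
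with an unconditional basis satisfying an upper $p$-estimate. The
following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $E$ is strategically $c_0$-saturated.
\item[{\rm (b)}] $\kw(F',E)$ is $c_0$-saturated for every $c_0$-saturated
$F$.
\item[{\rm (c)}] $E\epten JH_q$ is $c_0$-saturated.
\end{itemize}
If $E$ has an unconditional basis, they hold if and only if $E$ has an
LFC bump.
\end{thm}

\begin{proof}
By Theorems \ref{main} and \ref{bump} and Lemma \ref{jh}, it remains to
show that (c) fails when II has a winning strategy. The basis of $X$ is
shrinking, so $E'$ is separable and \S 4 applies. In building the tree
there, we treat the nodes one at a time. We let I announce subspaces on
which more and more coordinate functionals of $X$ vanish. In this way the
non-zero vectors $y_t$ can be made equivalent to a block basis in $X$.
They then form a $C$-unconditional sequence which satisfies an upper
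$p$-estimate with constant $C$, for some $C$.

Identify the tree of tame nodes with a subset of the dyadic tree, and let
$(e_t)$ be the unit vectors of $JH_q$. Put
\[
T_n=\sum_{t\in L_n,\ t\ \mathrm{tame}}2^{d(t)}y_t\otimes e_t ,
\]
and let $T=\sum b_nT_n$, where $b\in c_{00}$. If $S$ is a segment of the
dyadic tree, the tame nodes in $S$ form a chain, so $\|TS\|\le\|b\|$.
Disjoint segments $S_k$ give vectors $TS_k$ which are disjointly
supported with respect to $(y_t)$. The functionals $\sum\beta_kS_k$, with
$(S_k)$ admissible and $\sum|\beta_k|^p\le1$, are norming for $JH_q$.
Hence $\|T\|\le C\|b\|$. Conversely, if $t$ is tame and $S$ is the
segment from the root to $t$, then $\|TS\|\ge N_t(b)/C$. So
$\|T\|\ge\|b\|/C$. Thus $(T_n)$ spans a copy of $Z$, which does not
contain $c_0$.
\end{proof}

Every $c_0$-saturated Orlicz sequence space $h_M$ satisfies an upper
$2$-estimate, so Theorem \ref{lattice} applies to it. Leung \cite{L2}
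found such a space which is not isomorphically polyhedral, and this space
has no LFC bump either \cite{HJ2}. Its injective tensor product with
$JH_2$ is therefore not $c_0$-saturated.

Theorem \ref{main} covers all separable spaces. For the preservation of
$c_0$-saturation alone, Theorems \ref{direct}, \ref{nonasp} and
\ref{lattice} leave one case undecided, and we have not been able to
settle it.

\medskip
\noindent{\em Question}: Let $E$ have separable dual, and suppose that II
has a winning strategy. Without the embedding assumed in Theorem
\ref{lattice}, must there be a $c_0$-saturated $F$ such that $E\epten F$
is not $c_0$-saturated?

\end{document}
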